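\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs,mathtools}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Po}{\mathcal{P}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\H}{\mathbb{H}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title{The pluricomplex Poisson kernel for arbitrary convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a pluricomplex Poisson kernel on every bounded convex domain of $\C^n$, with no assumption on the regularity or the type of the boundary. Its $n$-th power is the density of Demailly's pluriharmonic measure with respect to a curvature measure on the normal bundle. Wherever it is nonzero, in particular at every point of a Dini-smooth boundary, the kernel solves the homogeneous complex Monge--Amp\`ere equation with a simple pole and satisfies a Phragm\'en--Lindel\"of theorem. If moreover the outer normal is unique, it gives the normal derivative of the pluricomplex Green function and the non-tangential horofunction. This extends the main theorem of Arosio, Bracci and Fiacchi on convex domains of finite type. We also show that the literal extension of their theorem is false: on a strictly convex domain with $C^\infty$ boundary, the unrestricted horofunction limit need not exist.
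\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Poisson kernel of the unit disc $\D$ with pole at $1$,
\[
\Po(\zeta)=\frac{1-|\zeta|^2}{|1-\zeta|^2},
\]
plays several roles at once. It is an extremal harmonic function, the normal derivative of the Green function, and the density of harmonic measure, and its level sets are the horocycles. In $\C^n$ the Laplacian is replaced by the Monge--Amp\`ere operator $(dd^c)^n$ of Bedford and Taylor \cite{BT}, where $d^c=i(\bar\partial-\partial)$. One then asks on which domains a single function still plays all these roles.

\subsection{The Green function and the pluriharmonic measure}
Let $D\subset\C^n$ be a bounded convex domain. Let $k_D$ be its Kobayashi distance, normalized by $k_\D(0,t)=\log\frac{1+t}{1-t}$. By Lempert's work \cite{Lem81,Lem82}, the pluricomplex Green function of $D$ with pole $z$ is
\begin{equation}\label{green}
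G_z(w)=\log\tanh(k_D(z,w)/2).
\end{equation}
It is plurisubharmonic, and $(dd^cG_z)^n=0$ on $D\setminus\{z\}$. Demailly \cite{Dem} showed that the measures $(2\pi)^{-n}(dd^c\max\{G_z,r\})^n$ converge weakly, as $r\to0^-$, to a probability measure $\mu_z$ on $\partial D$, the \emph{pluriharmonic measure}. For every plurisubharmonic $F\in C^0(\overline D)$ it satisfies
\begin{equation}\label{jensen}
F(z)=\int_{\partial D}F\,d\mu_z-\frac1{(2\pi)^n}\int_D|G_z|\,dd^cF\wedge(dd^cG_z)^{n-1}.
\end{equation}

\subsection{The pluricomplex Poisson kernel}
Given $\xi\in\Sigma\subset\partial D$, consider the problem
\begin{equation}\label{MA}
\begin{cases}
u\in\operatorname{Psh}(D)\cap L^\infty_{\rm loc}(D),\quad u<0,\\
(dd^cu)^n=0\quad\text{on }D,\\
u(z)\to0\quad\text{as }z\to\eta\in\partial D\setminus\Sigma,\\
u(z)\approx-|z-\xi|^{-1}\quad\text{as }z\to\xi\text{ non-tangentially}.
\end{cases}
\end{equation}
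On smooth strongly convex domains, Bracci, Patrizio and Trapani \cite{BP,BPT} found a solution $\Omega_\xi$ with $\Sigma=\{\xi\}$ which has all the properties of $-\Po$ listed above. Huang and Wang \cite{HW} treated strongly linearly convex domains with $C^3$ boundary. Bracci, Saracco and Trapani \cite{BST} constructed a kernel on smooth strongly pseudoconvex domains. Wang \cite{Wang} recently characterized $\Omega_\xi$ on strongly linearly convex domains by its behaviour on complex geodesics. He also showed that \eqref{MA} has many non-proportional solutions already in the ball, so the equation alone does not single out the kernel.

The most general result for convex domains that we know of is due to Arosio, Bracci and Fiacchi \cite[Theorem 1.1]{ABF}. They assume that $\partial D$ is $C^L$-smooth and of finite line type $L$. They solve \eqref{MA} with $\Sigma=\{\xi\}$, prove a Phragm\'en--Lindel\"of theorem, and obtain the formulas
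\begin{gather}
\lim_{w\to\xi}[k_D(z,w)-k_D(p,w)]=\log|\Omega_\xi(p)|-\log|\Omega_\xi(z)|,\label{horo}\\
\Omega_\xi(z)=-\frac{\partial G_z}{\partial\nu}(\xi),\qquad
d\mu_z(\xi)=\frac1{(2\pi)^n}|\Omega_\xi(z)|^n\,\omega_{\partial D}(\xi).\label{old}
\end{gather}
Here $\nu$ is the outer unit normal, and $\omega_{\partial D}=|\nabla\rho|^{-n}d^c\rho\wedge(dd^c\rho)^{n-1}|_{\partial D}$ for a defining function $\rho$. Finite type enters their proof through the strong asymptoticity of complex geodesics \cite{AFGG,AF}.

\subsection{Arbitrary convex domains}
We remove both the finite type and the smoothness assumptions. A corner has many normals, so the kernel is indexed by the \emph{normal bundle}
\[
N(D):=\{(\xi,\nu)\in\partial D\times\C^n:\ |\nu|=1,\ \Re\langle\xi-w,\nu\rangle>0\text{ for all }w\in D\}.
\]
Call a holomorphic disc $\varphi\colon\D\to D$ \emph{admissible at $\xi$} if $(\xi-\varphi(\zeta))/(1-\zeta)$ is bounded on some Stolz angle at $1$. Call $\xi$ \emph{accessible} if such a disc exists. For an admissible disc the limit
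\[
\varphi'_\nu(1):=\angle\lim_{\zeta\to1}\frac{\langle\xi-\varphi(\zeta),\nu\rangle}{1-\zeta}
\]
is a positive number. We define
\[
\Omega_{\xi,\nu}(z):=-\sup\Big\{\frac1{\varphi'_\nu(1)}:\ \varphi\text{ admissible at }\xi,\ \varphi(0)=z\Big\},\qquad\sup\emptyset:=0.
\]
We say that $\xi$ is a \emph{smooth point} if it has only one outer unit normal $\nu$, and we then write $\Omega_\xi$ for $\Omega_{\xi,\nu}$. The main theorem involves three more objects.
\begin{itemize}
\item $\Sigma_{\xi,\nu}$ is the set of the points $\psi(0)$, where $\psi\colon\D\to\partial D$ is holomorphic (possibly constant) and $\inf_\D|\langle\xi-\psi,\nu\rangle|=0$.
\item $\mathscr F_{\xi,\nu}$ is the family of negative plurisubharmonic functions $u$ on $D$ such that $\limsup_{t\to1^-}(1-t)u(\varphi(t))\le-2/\varphi_\nu'(1)$ for every admissible disc $\varphi$.
\item $\omega_D$ is the measure $|\theta\wedge(d\theta)^{n-1}|$ on the compact Lipschitz manifold $N(D)$, where $\theta=\Im\sum_j\bar\nu_j\,d\xi_j$. For $C^2$ boundaries it is $\omega_{\partial D}$.
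\end{itemize}

\begin{theorem}\label{main}
Let $D\subset\C^n$ be a bounded convex domain, and let $(\xi,\nu)\in N(D)$ with $\xi$ accessible. Then $\Omega_{\xi,\nu}$ is a continuous solution of \eqref{MA} with $\Sigma=\Sigma_{\xi,\nu}$, the function $1/|\Omega_{\xi,\nu}|$ is convex, and
\begin{enumerate}
\item[(1)] $\Omega_{\xi,\nu}$ is the greatest element of $\mathscr F_{\xi,\nu}$.
\end{enumerate}
If $\xi$ is also a smooth point, then for all $z,p\in D$
\begin{enumerate}
\item[(2)] $\angle\lim_{w\to\xi}[k_D(z,w)-k_D(p,w)]=\log|\Omega_\xi(p)|-\log|\Omega_\xi(z)|$;
\item[(3)] $\Omega_\xi(z)=-\frac{\partial G_z}{\partial\nu}(\xi)$.
\end{enumerate}
Finally, for every bounded convex domain $D$, every $z\in D$ and every $F\in C^0(\partial D)$,
\begin{enumerate}
\item[(4)] $\displaystyle\int_{\partial D}F\,d\mu_z=\frac1{(2\pi)^n}\int_{N(D)}F(\xi)\,|\Omega_{\xi,\nu}(z)|^n\,d\omega_D(\xi,\nu)$.
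\end{enumerate}
\end{theorem}

Together with \eqref{jensen}, statement (4) is a reproducing formula on every bounded convex domain. It also shows that $\mu_z$-almost every boundary point is accessible. By (3), our kernel agrees with that of \cite{ABF} in the finite type case.

Recall that $\partial D$ is \emph{Dini-smooth} if it is $C^1$ with a Dini-continuous normal, as are all $C^{1,\alpha}$ boundaries.

\begin{corollary}\label{cor}
Let $D$ be a bounded convex domain with Dini-smooth boundary. Then all the conclusions of Theorem \ref{main} hold at every $\xi\in\partial D$, and $\Sigma_{\xi,\nu}$ is the intersection of $\partial D$ with the complex tangent hyperplane at $\xi$.
\end{corollary}

The conclusions differ from those of \cite{ABF} in two places, and neither difference can be avoided. The first is the set $\Sigma$. One can take $\Sigma=\{\xi\}$ if $D$ is strictly convex or of finite type (Remark \ref{visible}). But if an analytic disc of a smooth boundary passes through $\xi$, then \eqref{MA} has no solution with $\Sigma=\{\xi\}$ (Proposition \ref{face}). The second is the non-tangential limit in (2).

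\begin{theorem}\label{counter}
There are a bounded strictly convex domain $D\subset\C^2$ with $C^\infty$ boundary and points $\xi\in\partial D$, $z,p\in D$ such that $k_D(z,w)-k_D(p,w)$ has no limit as $w\to\xi$.
\end{theorem}

So \eqref{horo} fails without finite type. The same is then true of the unrestricted asymptotics of $k_D$ in \cite[Theorem 1.2]{ABF}, which imply \eqref{horo}.

We now outline the proofs. Statements (1)--(3) come from combining discs with meromorphic weights which are convex weights on the unit circle. This takes the place of strong asymptoticity. In \cite{ABF}, statement (4) is deduced from the unrestricted asymptotics of $k_D$, a route which Theorem \ref{counter} closes. We approximate $D$ by strongly convex domains instead. The main step is a bound on the derivatives of most complex geodesics which is uniform along the approximation (Theorem \ref{estimate}).

Two questions are not settled here. For $n\ge2$ we give only a sufficient geometric condition for accessibility. We also do not determine exactly at which points of $\Sigma_{\xi,\nu}$ the kernel tends to $0$.

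\section{Preliminaries}

Throughout, $D\subset\C^n$ is a bounded convex domain, $\delta_D=\dist(\cdot,\partial D)$, and $\H=\{\Re\zeta>0\}$. Stolz angles are the sets
\[
\Gamma_a=\{\zeta\in\D:|1-\zeta|<a,\ |\arg(1-\zeta)|<a\},\qquad0<a<1.
\]
Non-tangential convergence $w\to\xi$ in $D$ means that $|w-\xi|/\delta_D(w)$ stays bounded. The constants implied by $\approx$ in \eqref{MA} may depend on the bound. Convergence of convex domains is Hausdorff convergence. When $(\xi,\nu)\in N(D)$ is fixed we set
\[
\ell(w):=\langle\xi-w,\nu\rangle,\qquad\text{so that }\Re\ell\ge\delta_D\text{ on }D.
\]
We use the following standard facts.
\begin{enumerate}
\item[(P1)] Any two points of $D$ lie on a complex geodesic, that is, on a holomorphic isometry $(\D,k_\D)\to(D,k_D)$ \cite{Lem81,Lem82,JP}.
\item[(P2)] If $g\colon\D\to\H$ is holomorphic, then $c=\angle\lim_{\zeta\to1}(1-\zeta)/g(\zeta)$ exists in $[0,\infty)$. It is the largest constant with $2\Re(1/g)\ge c\Po$. This follows from the Herglotz formula for $1/g$.
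\item[(P3)] If $u<0$ is subharmonic on $\D$ and $\limsup_{t\to1^-}(1-t)u(t)\le-2c$, then $u\le-c\Po$ \cite[Lemma 5.2]{BPT}.
\item[(P4)] A holomorphic $\Phi\colon\D\to\C^n$ with $\dist(\Phi(\zeta),D)\to0$ as $|\zeta|\to1$ takes values in $\overline D$. A holomorphic disc in $\overline D$ through $\xi$ satisfies $\ell\circ\Phi\equiv0$. Hence a disc in $\overline D$ which meets $D$ lies in $D$. These are instances of the maximum principle.
\item[(P5)] A locally bounded plurisubharmonic function is maximal if and only if $(dd^cu)^n=0$. The operator $(dd^c)^n$ is weakly continuous under locally uniform convergence \cite{BT,Kli}.
\end{enumerate}

Let $D_\varepsilon=\{\dist(\cdot,D)<\varepsilon\}$. Its boundary is $C^{1,1}$, and $(\xi,\nu)\mapsto\xi+\varepsilon\nu$ is a bi-Lipschitz map of $N(D)$ onto $\partial D_\varepsilon$, the normal at $\xi+\varepsilon\nu$ being $\nu$. So $\theta\wedge(d\theta)^{n-1}$ restricts to a bounded measurable form of top degree on $N(D)$, and $\omega_D$ is a finite measure. Defining curvature measures by forms on $N(D)$ is classical, see \cite{Za}. If $\rho$ is a $C^2$ defining function, then $d^c\rho=|\nabla\rho|\,\theta$ on $\partial D\simeq N(D)$, whence $\omega_D=\omega_{\partial D}$.

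\section{Admissible discs and the function $\Omega_{\xi,\nu}$}

We begin with a Dini-type criterion for accessibility.

\begin{proposition}\label{dini}
Let $\xi\in\partial D$ and $v\in\C^n$. Let $f\ge0$ be non-decreasing on $(0,t_1)$ with $\int_0^{t_1}f(t)t^{-2}dt<\infty$. Assume that $\xi-\zeta v\in D$ whenever $|\zeta|<t_1$ and $\Re\zeta>f(|\zeta|)$. Then $\xi$ is accessible.
\end{proposition}

\begin{proof}
Choose $t_0<t_1/4$ with $6\int_0^{t_0}f(4t)t^{-2}dt\le1$. For $\zeta\in\H$ with $|\zeta|<t_0$ set
\[
\psi(\zeta)=\zeta+6\int_0^{t_0}\frac{\zeta}{t+\zeta}\,f(4t)\,\frac{dt}t .
\]
Then $|\psi(\zeta)|\le2|\zeta|$. The real part of $\zeta/(t+\zeta)$ is positive, and is at least $1/4$ for $t\le|\zeta|$. Integrating over $[|\zeta|/2,|\zeta|]$ gives $\Re\psi(\zeta)>f(2|\zeta|)\ge f(|\psi(\zeta)|)$. So $\zeta\mapsto\xi-\psi(t_0(1-\zeta)/2)v$ is an admissible disc.
\end{proof}

\begin{remark}\label{dinirem}
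If the normal has a Dini modulus of continuity $\varpi$, the proposition applies at every boundary point, with $v=\nu$ and $f(t)=Ct\varpi(Ct)$. On any convex domain it applies at almost every point for surface measure, with $f(t)=Ct^2$, by Alexandrov's theorem on second derivatives.

Some hypothesis on $\xi$ is needed already for $n=1$. If $\partial D$ is near $\xi$ the graph of the $C^1$ function $|t|/\log(1/|t|)$, then the Riemann map $\D\to D$ has no finite angular derivative there \cite[Section V.5]{GM}. Hence the normal derivative of $G_z$ at $\xi$ is $0$.
\end{remark}

From here to the end of Section \ref{secnormal}, fix $(\xi,\nu)\in N(D)$ with $\xi$ accessible. Put
\[
Q(z):=\inf\{\varphi'_\nu(1):\varphi\text{ admissible},\ \varphi(0)=z\},\qquad\Omega:=\Omega_{\xi,\nu}=-1/Q.
\]
By (P2) applied to $\ell\circ\varphi$, the limit $\varphi_\nu'(1)$ exists in $(0,\infty)$ for every admissible $\varphi$, and
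\begin{equation}\label{julia}
2\Re\frac1{\ell(\varphi(\zeta))}\ge\frac{\Po(\zeta)}{\varphi_\nu'(1)},\qquad\zeta\in\D.
\end{equation}

\begin{lemma}\label{basic}
The function $Q\colon D\to(0,\infty]$ is convex, and
\begin{enumerate}
\item[(i)] $1/Q\le2\Re(1/\ell)\le2/\delta_D$;
\item[(ii)] $Q(\varphi(\zeta))\le\varphi'_\nu(1)/\Po(\zeta)$ for every admissible $\varphi$ and every $\zeta\in\D$;
\item[(iii)] $Q(\xi+s(z-\xi))\le sQ(z)$ for $0<s\le1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The admissible discs form a convex set on which $\varphi\mapsto\varphi'_\nu(1)$ is affine, so $Q$ is convex. Item (i) is \eqref{julia} at $\zeta=0$. For (ii), compose $\varphi$ with the automorphism $A_\zeta$ of $\D$ such that $A_\zeta(0)=\zeta$ and $A_\zeta(1)=1$. It has $A_\zeta'(1)=1/\Po(\zeta)$. For (iii), use the disc $\xi+s(\varphi-\xi)$.
\end{proof}

\begin{lemma}[Gluing]\label{glue}
The function $Q$ is finite and continuous. For every admissible $\varphi$ and every $z\in D$,
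\begin{equation}\label{glueeq}
Q(z)\le\varphi'_\nu(1)\liminf_{t\to1^-}\frac{1-t}2\,e^{k_D(z,\varphi(t))}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\varphi_t=\varphi\circ A_t$. By (P1) there is a disc $\chi_t$ in $D$ with $\chi_t(0)=\varphi(t)$ and $\chi_t(-r)=z$, where $\frac{1+r}{1-r}=e^{k_D(z,\varphi(t))}$. Define
\[
\Phi_t(\zeta)=\frac{(1+\zeta)^2}{4\zeta}\varphi_t(\zeta)-\frac{(1-\zeta)^2}{4\zeta}\chi_t(\zeta).
\]
This map is holomorphic because $\varphi_t(0)=\chi_t(0)$. The two weights add up to $1$, and at $\zeta=e^{ix}$ they equal $\cos^2(x/2)$ and $\sin^2(x/2)$. So $\Phi_t(\D)\subset\overline D$ by (P4).

As $t\to1$ we have $r\to1$, and $z_t:=\Phi_t(-r)=z+O((1-r)^2)$ tends to $z$. Thus $\Phi_t(\D)\subset D$ for $t$ near $1$. Since $\Phi_t-\varphi_t=O(|1-\zeta|^2)$ near $1$, the disc $\Phi_t$ is admissible, with $(\Phi_t)'_\nu(1)=\varphi'_\nu(1)\frac{1-t}{1+t}$. Lemma \ref{basic}(ii) gives
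\[
Q(z_t)\le\varphi'_\nu(1)\,\frac{1-t}{1+t}\,e^{k_D(z,\varphi(t))}.
\]
So the convex set $\{Q<\infty\}$ is dense in $D$, and hence equals $D$. A finite convex function is continuous, and \eqref{glueeq} follows as $t\to1$.
\end{proof}

The next lemma merges several contact points into one. Its proof uses the Aleksandrov operator of a finite Blaschke product, see \cite{CMR}.

\begin{lemma}\label{merge}
Let $\Phi\colon\D\to D$ be holomorphic, and let $\zeta_1,\dots,\zeta_N\in\partial\D$ be distinct. Assume that each disc $\Phi_j(\zeta)=\Phi(\zeta_j\zeta)$ is admissible, and let $a_j=(\Phi_j)'_\nu(1)$. Then $1/Q(\Phi(0))\ge\sum_j1/a_j$.
\end{lemma}

\begin{proof}
Let $c_j=a_j^{-1}/\sum_ia_i^{-1}$, and define $b$ by
\[
\frac{1+b(\zeta)}{1-b(\zeta)}=\sum_jc_j\frac{\zeta_j+\zeta}{\zeta_j-\zeta}.
\]
Then $b$ is a Blaschke product of degree $N$ with $b(0)=0$, $b(\zeta_j)=1$ and $\zeta_jb'(\zeta_j)=1/c_j$. For $\lambda\in\D$, and $r<1$ close enough to $1$, put
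\[
\Psi(\lambda)=\frac1{2\pi i}\int_{|\zeta|=r}\frac{b(\zeta)}{b(\zeta)-\lambda}\,\Phi(\zeta)\,\frac{d\zeta}\zeta .
\]
The map $\Psi$ is holomorphic and $\Psi(0)=\Phi(0)$. For $|\lambda|$ near $1$ the residue theorem gives
\[
\Psi(\lambda)=\sum_{b(\zeta)=\lambda}\frac{b(\zeta)}{\zeta b'(\zeta)}\,\Phi(\zeta).
\]
The weights add up to $1$, as one sees by replacing $\Phi$ with $1$ in the integral. For $|\lambda|=1$ they equal $1/|b'(\zeta)|>0$. So $\Psi(\D)\subset D$ by (P4).

As $\lambda\to1$, the root $\zeta$ near $\zeta_j$ satisfies $1-\zeta/\zeta_j\sim c_j(1-\lambda)$, and its weight tends to $c_j$. Hence $\Psi$ is admissible, and $\Psi'_\nu(1)=\sum_jc_j^2a_j=(\sum_j1/a_j)^{-1}$.
\end{proof}

\section{$\Omega_{\xi,\nu}$ is a solution of the Monge--Amp\`ere problem}

\begin{proposition}\label{psh}
The function $\Omega$ is plurisubharmonic and maximal, and it is the greatest element of $\mathscr F_{\xi,\nu}$.
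\end{proposition}

\begin{proof}
\emph{Plurisubharmonicity.} We use the substitution $\zeta\mapsto\zeta^N$ from Poletsky's theory of discs \cite{Pol}. Suppose that $z+\overline\D v\subset D$, and fix $d\ge2$. For each root of unity $\tau$ with $\tau^{2d}=1$, consider the Fej\'er kernel
\[
p_\tau(\zeta)=\frac1{2d}\sum_{|m|<d}\Big(1-\frac{|m|}d\Big)(\zeta/\tau)^m .
\]
Then $p_\tau\ge0$ on $\partial\D$, $\sum_\tau p_\tau=1$, and $\sum_\tau\tau p_\tau(\zeta)=(1-1/d)\zeta$. Choose admissible discs $\varphi_\tau$ with $\varphi_\tau(0)=z+\tau v$ and $a_\tau:=(\varphi_\tau)'_\nu(1)\le Q(z+\tau v)+1/d$. For $N\ge d$ set
\begin{align*}
\Phi(\zeta)&=\sum_\tau p_\tau(\zeta)\varphi_\tau(\zeta^N)\\
&=z+(1-1/d)\zeta v+\sum_\tau p_\tau(\zeta)\big(\varphi_\tau(\zeta^N)-\varphi_\tau(0)\big).
\end{align*}
The second expression shows that $\Phi$ is holomorphic with $\Phi(0)=z$. The first, with (P4), shows that $\Phi(\D)\subset D$. Lemma \ref{merge} applies at the $N$-th roots of unity $\zeta_j$, with $a_j=Na(\zeta_j)$, where $a=\sum_\tau a_\tau p_\tau$. Letting $N\to\infty$ we get
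\[
\frac1{Q(z)}\ge\frac1{2\pi}\int_0^{2\pi}\frac{dx}{a(e^{ix})}.
\]
On $\partial\D$ we have $\sum_\tau p_\tau(\zeta)|\tau-\zeta|^2=2/d$. So $a(\zeta)\to Q(z+\zeta v)$ uniformly as $d\to\infty$. This proves the sub-mean value inequality for $-1/Q$.

\emph{Maximality.} Given $z\in D$, take a minimizing sequence of discs for $Q(z)$, and let $\varphi$ be a limit of a subsequence. By Lemma \ref{basic}(ii), $\Omega\circ\varphi\le\Omega(z)\Po$, with equality at $0$. Hence $\Omega\circ\varphi=\Omega(z)\Po$.

Let $u$ be plurisubharmonic on an open set $V\Subset D$, with $\limsup(u-\Omega)\le0$ at $\partial V$. Suppose that $u-\Omega$ has a positive maximum. Among the points where it is attained, choose $z$ minimizing $\Omega$, and take $\varphi$ as above. Near $0$ the function $(u-\Omega)\circ\varphi$ is subharmonic, and it has a maximum at $0$, so it is constant there. But $\Omega(\varphi(t))<\Omega(z)$ for $t>0$, which contradicts the choice of $z$.

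\emph{Extremality.} Lemma \ref{basic}(ii) gives $\Omega\in\mathscr F_{\xi,\nu}$. If $u\in\mathscr F_{\xi,\nu}$ and $\varphi$ is admissible, then $u(\varphi(0))\le-1/\varphi_\nu'(1)$ by (P3). Thus $u\le\Omega$.
\end{proof}

\begin{proposition}\label{boundary}
We have $\Omega(z)\approx-|z-\xi|^{-1}$ as $z\to\xi$ non-tangentially, and $\Omega(z)\to0$ as $z\to\eta\in\partial D\setminus\Sigma_{\xi,\nu}$.
\end{proposition}

\begin{proof}
Consider the points with $|z-\xi|\le M\delta_D(z)$. Lemma \ref{basic}(i) gives $Q(z)\ge|z-\xi|/(2M)$. The directions $e=(z-\xi)/|z-\xi|$ stay in a compact subset of the open cone $\bigcup_{s>0}(D-\xi)/s$. So for some $s_0>0$ the points $\xi+s_0e$ stay in a compact subset of $D$. Lemma \ref{basic}(iii) then gives $Q(z)\le C|z-\xi|$ for $|z-\xi|\le s_0$.

Now suppose that $z_j\to\eta\in\partial D$ and $Q(z_j)<C$. Choose admissible discs with $\varphi_j(0)=z_j$ and $(\varphi_j)'_\nu(1)<C$. By \eqref{julia}, $|\ell(\varphi_j(t))|\le2C(1-t)$ for $0<t<1$. A subsequence converges to a disc $\psi$ with $\psi(0)=\eta$, which lies in $\partial D$ by (P4). Hence $\eta\in\Sigma_{\xi,\nu}$.
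\end{proof}

By (P5), this proves Theorem \ref{main} up to and including (1).

\begin{remark}\label{sigma}
If $\partial D$ is $C^1$, then $\Sigma_{\xi,\nu}=\partial D\cap\{\ell=0\}$. Indeed, let $\psi$ be as in the definition of $\Sigma_{\xi,\nu}$, and take $y\in\overline{\psi(\D)}$ with $\ell(y)=0$. By (P4), the normal at $\psi(0)$ is also a normal at $y$, and so is $\nu$. The two therefore coincide, and (P4) gives $\ell(\psi(0))=\ell(y)=0$. With Remark \ref{dinirem}, this reduces Corollary \ref{cor} to Theorem \ref{main}.
\end{remark}

\begin{remark}\label{visible}
If $D$ is strictly convex, that is, if $\partial D$ contains no segment, then $\Sigma_{\xi,\nu}=\{\xi\}$ by (P4).

The kernel also tends to $0$ at any $\eta\in\partial D$ such that, for a fixed $p\in D$,
\[
k_D(z,p)+k_D(w,p)-k_D(z,w)\le C\qquad\text{for $z$ near $\eta$ and $w$ near $\xi$}.
\]
To see this, apply \eqref{glueeq} at the point $p$ to the admissible discs with center $z$. It gives $Q(p)\le e^{C-k_D(z,p)}Q(z)$. The displayed bound holds for all $\eta\ne\xi$ when $D$ has the visibility property, and in particular when $D$ has finite type, see \cite{BZ,BNT}.
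\end{remark}

\section{$-\Omega_\xi$ is the normal derivative at smooth points}\label{secnormal}

In this section $\xi$ is also a smooth point, and $\sigma(t):=\xi-t\nu$. As $t\downarrow0$, the domains $D^t=(D-\xi)/t$ increase to the half-space $\Pi=\{v:\Re\ell(\xi+v)>0\}$. So $w\to\xi$ non-tangentially if and only if $|w-\xi|=O(\Re\ell(w))$, and in that case $\delta_D(w)\sim\Re\ell(w)$.

The Kobayashi pseudodistance is continuous under increasing unions \cite{JP}. Therefore
\begin{equation}\label{blowup}
k_D(\xi+tv,\xi+tv')\longrightarrow k_\H(\ell(\xi+v),\ell(\xi+v'))\qquad(t\downarrow0),
\end{equation}
and the convergence is locally uniform on $\Pi\times\Pi$ by Dini's theorem.

\begin{lemma}\label{nt}
Let $u\colon D\to(0,\infty)$ be such that $-u$ is plurisubharmonic and $\log u$ is $1$-Lipschitz for $k_D$. Let $s=\pm1$, and assume that $t^{-s}u(\sigma(t))\to c\in(0,\infty)$ as $t\to0$. Then
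\[
\angle\lim_{w\to\xi}\frac{u(w)}{\Re(\ell(w)^s)}=c.
\]
\end{lemma}

\begin{proof}
By \eqref{blowup} and the Arzel\`a--Ascoli theorem, every sequence $t\to0$ has a subsequence along which $t^{-s}u(\xi+tv)$ converges locally uniformly on $\Pi$. The limit has the form $U(\ell(\xi+v)^s)$. Here $U$ is superharmonic on $\H$, $\log U$ is $1$-Lipschitz for $k_\H$, and $U(x)=cx$ for $x>0$. Then
\[
U(\zeta)\ge\lim_{x\to+\infty}cx\,e^{-k_\H(\zeta,x)}=c\Re\zeta .
\]
Equality holds on the real axis, so $U=c\Re\zeta$ by the minimum principle.
\end{proof}

\begin{theorem}\label{normal}
For every $z\in D$,
\[
\angle\lim_{w\to\xi}[k_D(z,w)+\log\delta_D(w)]=-\log\frac{|\Omega_\xi(z)|}2 .
\]
Moreover $\Omega_\xi(w)\sim-2\Re(1/\ell(w))$ as $w\to\xi$ non-tangentially.
\end{theorem}

\begin{proof}
Let $\varphi$ be admissible with $\varphi(0)=z$, and let $a=\varphi'_\nu(1)$. As $r\to1^-$, the vectors $(\varphi(r)-\xi)/(1-r)$ stay in a compact subset of $\Pi$. So \eqref{blowup} yields
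\begin{equation}\label{asym}
k_D\big(\varphi(r),\sigma(a(1-r))\big)\to0.
\end{equation}
Combining this with \eqref{glueeq} and with $k_D(z,\varphi(r))\le k_\D(0,r)$, we obtain
\[
Q(z)\le\liminf_{t\to0}\frac t2e^{k_D(z,\sigma(t))}\le\limsup_{t\to0}\frac t2e^{k_D(z,\sigma(t))}\le a.
\]
Taking the infimum over $\varphi$ shows that $t^{-1}e^{-k_D(z,\sigma(t))}\to|\Omega_\xi(z)|/2$. The function $-e^{-k_D(z,\cdot)}=\tanh(G_z/2)$ is plurisubharmonic, because $\tanh$ is increasing and convex on $(-\infty,0)$. Lemma \ref{nt} with $s=1$ gives the first claim.

In particular $\log|\Omega_\xi|$ is $1$-Lipschitz for $k_D$. Hence Lemma \ref{basic}(i), (ii) and \eqref{asym} give $t|\Omega_\xi(\sigma(t))|\to2$. Lemma \ref{nt} with $s=-1$ gives the second claim.
\end{proof}

Statement (2) of Theorem \ref{main} follows by subtraction. Statement (3) follows because $G_z(w)\sim-2e^{-k_D(z,w)}$ as $w\to\partial D$, by \eqref{green}.

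\begin{remark}
By the second claim, $(1-t)\Omega_\xi(\gamma(t))\to-2/a$ along every non-tangential curve with $\ell(\gamma(t))/(1-t)\to a>0$. Radii of admissible discs are such curves. So at smooth points (1) remains true if $\mathscr F_{\xi,\nu}$ is defined by testing on all these curves.
\end{remark}

\section{A uniform estimate for complex geodesics}

In this section $K$ is a bounded strongly convex domain with $C^\infty$ boundary, $z\in K$, and $\nu(\xi)$ is the outer unit normal. We write $P(\xi)=|\Omega^K_\xi(z)|$ and $v\cdot w=\sum_jv_jw_j$. We need the following results of Lempert \cite{Lem81}.
\begin{itemize}
\item The function $G_z$ is smooth on $\overline K\setminus\{z\}$.
\item For each $\xi\in\partial K$ there is a unique complex geodesic $\varphi_\xi$ with $\varphi_\xi(0)=z$ and $\varphi_\xi(1)=\xi$. The map $(\xi,\zeta)\mapsto\varphi_\xi(\zeta)$ is smooth on $\partial K\times\overline\D$.
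\item Each $\varphi=\varphi_\xi$ has a holomorphic \emph{dual map} $\tilde\varphi$, smooth on $\overline\D$. It satisfies $\tilde\varphi\cdot\varphi'=1$, and $\tilde\varphi(\lambda)=\lambda p(\lambda)\overline{\nu(\varphi(\lambda))}$ on $\partial\D$ with $p>0$.
\end{itemize}
By Theorem \ref{main}(3), $\nabla G_z=P\nu$ on $\partial K$. Differentiating $G_z(\varphi(r\lambda))=\log r$ at $r=1$ gives
\begin{equation}\label{pP}
p(\lambda)=P(\varphi(\lambda)),\qquad(\varphi_\xi)'_\nu(1)=1/P(\xi).
\end{equation}
Let $\alpha=d^cG_z|_{\partial K}=P\theta$. Since $G_z$ is smooth, Demailly's construction gives, as in \cite{BPT},
\begin{equation}\label{smoothcase}
(2\pi)^n\mu_z=\alpha\wedge(d\alpha)^{n-1}=P^n\omega_K .
\end{equation}

The circle acts on $\partial K$ by $(\lambda,\xi)\mapsto\varphi_\xi(\lambda)$, and \emph{this action preserves $\mu_z$}. Indeed, its generator $X=i\varphi_\xi'(1)$ satisfies $\alpha(X)=1$. It also lies in the kernel of the semipositive form $dd^cG_z$, since $G_z\circ\varphi_\xi$ is harmonic off $0$. By Cartan's formula the action preserves $\alpha$.

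The following one-sided condition replaces strong pseudoconvexity. It makes sense on any convex domain.

\begin{definition}
Let $S\in GL(n,\C)$ and $\gamma>0$. A pair $(\xi,\nu)\in N(D)$ is \emph{$(S,\gamma)$-narrow} if
\begin{equation}\label{narrow}
2|\Im S(w-\xi)|^2\le\gamma|S(w-\xi)|^2+\Re\langle\xi-w,\nu\rangle
\end{equation}
for all $w\in\partial D$. We fix $\gamma_0:=10^{-4}$.
\end{definition}

\begin{theorem}\label{estimate}
Given $S\in GL(n,\C)$ and $R,p_0,\varepsilon>0$, there is $M>0$ with the following property. Let $K$ and $z$ be as above, with $\operatorname{diam}K\le R$. Let $Z$ be the set of $(S,\gamma_0)$-narrow points $\xi\in\partial K$ with $P(\xi)\ge p_0$. Then
\begin{equation}\label{Mbound}
|\varphi_\xi(\zeta)-\xi|\le M|1-\zeta|\qquad\text{for all }\zeta\in\Gamma_{1/4}
\end{equation}
holds for every $\xi\in Z$ outside a set of $\mu_z$-measure at most $\varepsilon$.
\end{theorem}

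The proof follows the scheme of Privalov's local Fatou theorem, see \cite[Chapter VI]{GM}. For $n=1$, the positivity of $\Re B$ below is Suffridge's inequality for convex maps \cite{Suf}.

\begin{proof}
Fix a complex geodesic $\varphi$ with $\varphi(0)=z$, and consider the closed set $E=\{x\in\R/2\pi\mathbb Z:\varphi(e^{ix})\in Z\}$. By the invariance of $\mu_z$ and Fubini's theorem, it is enough to show that \eqref{Mbound} holds at $\xi=\varphi(e^{ix})$ for all $x\in E$ outside a set of length $2\pi\varepsilon$.

Let $\kappa=\varepsilon/4$, and let $E'$ be the closed set of those $x\in E$ with
\[
|E\cap[x-y,x+y]|\ge2\kappa y\qquad\text{for all }0<y\le1.
\]
A compact subset of $E\setminus E'$ is covered by finitely many intervals in which $E$ has density less than $\kappa$, with no point in more than two of them. So $|E\setminus E'|\le4\pi\kappa=\pi\varepsilon$. We may assume $E'\neq\emptyset$. The constants below depend only on $S,R,p_0,\varepsilon$.

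\emph{Step 1: a two-point function.} The maps
\[
W(\lambda,\zeta)=\frac{\varphi(\zeta)-\varphi(\lambda)}{\zeta-\lambda},\qquad
B(\lambda,\zeta)=\frac12+\zeta\,\tilde\varphi(\lambda)\cdot\frac{W(\lambda,\zeta)-\varphi'(\lambda)}{\zeta-\lambda}
\]
are holomorphic on $\D^2$ and smooth on its closure. On the torus, $(\zeta-\lambda)^2=-\lambda\zeta|\zeta-\lambda|^2$, and $\frac12-\frac\zeta{\zeta-\lambda}$ is purely imaginary. Hence
\[
\Re B(\lambda,\zeta)=p(\lambda)\frac{\Re\langle\varphi(\lambda)-\varphi(\zeta),\nu(\varphi(\lambda))\rangle}{|\zeta-\lambda|^2}\ge0\qquad(|\lambda|=|\zeta|=1).
\]
So $\Re B\ge0$ on the closed bidisc.

Put $\|v\|=|Sv|$ and $q(v)=Sv\cdot Sv$. Then $|q(v)|\le\|v\|^2$ and $\Re q(v)=\|v\|^2-2|\Im Sv|^2$. Let $\lambda\in e^{iE}$, and write $W=W(\lambda,\zeta)$ and $\beta=\Re B(\lambda,\zeta)/p_0$. Take $\xi=\varphi(\lambda)$ and $w=\varphi(\zeta)$ in \eqref{narrow}, and divide by $|\zeta-\lambda|^2$. This gives
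\[
(1-\gamma_0)\|W\|^2\le-\Re(\lambda\zeta q(W))+\beta\qquad(|\zeta|=1).
\]
The right-hand side is harmonic in $\zeta$. The Poisson integral of $\|W\|^2$ at $\zeta\in\D$ is at least $\|W\|^2+V$, where $V=(1-|\zeta|^2)^2\|\partial_\zeta W\|^2$. (Move $\zeta$ to $0$ by an automorphism and use Parseval's identity.) Therefore, for all $\zeta\in\D$,
\begin{equation}\label{inside}
(1-\gamma_0)(\|W\|^2+V)\le-\Re(\lambda\zeta q(W))+\beta .
\end{equation}
In particular $V\le2\gamma_0\|W\|^2+2\beta$.

\emph{Step 2: a harmonic majorant on a sawtooth region.} Regard $E'$ as a periodic subset of $\R$, and let
\[
U=\{x+iy:\ y>\tfrac14\dist(x,E')\}.
\]
Let $\zeta=e^{i(x+iy)}$ with $x+iy\in U$ and $y\le1/48$. Choose $x_0\in E'$ with $|x-x_0|<4y$, and let $I=[x_0-y,x_0+y]$. We have $1-|\zeta|^2\ge y$, and $|\lambda-\zeta|\le6y$ for $\lambda\in e^{iI}$. So the Poisson kernel of $\zeta$ is at least $1/(36y)$ on $e^{iI}$. Since $|E\cap I|\ge2\kappa y$, the Poisson formula for $\Re B(\cdot,\zeta)$ provides $\lambda\in e^{i(E\cap I)}$ with
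\[
\beta\le\frac{36\pi}{\kappa p_0}\Re B(\zeta,\zeta).
\]
For this $\lambda$ let $Y=\varphi'(\zeta)-W=(\zeta-\lambda)\partial_\zeta W$. Then
\[
\|Y\|^2\le36V\le72(\gamma_0\|W\|^2+\beta),
\]
and so $\|\varphi'(\zeta)\|^2\le3\|W\|^2+144\beta$. Moreover
\begin{align*}
|\zeta^2q(\varphi'(\zeta))-\lambda\zeta q(W)|&\le2\|W\|\|Y\|+\|Y\|^2+6y\|W\|^2\\
&\le\tfrac14\|W\|^2+9\|Y\|^2 .
\end{align*}
Together with \eqref{inside}, these inequalities yield
\[
-\Re\big(\zeta^2q(\varphi'(\zeta))\big)\ge\tfrac12\|W\|^2-649\beta\ge\tfrac16\|\varphi'(\zeta)\|^2-673\beta .
\]
For $y\ge1/48$, Cauchy's estimate bounds $\|\varphi'(\zeta)\|$ by a constant. Hence there is $C_1$ such that the holomorphic function
\[
H(\zeta)=C_1(1+B(\zeta,\zeta))-\zeta^2q(\varphi'(\zeta))
\]
satisfies
\begin{equation}\label{major}
\Re H\ge1+\tfrac16\|\varphi'\|^2\quad\text{on }e^{iU},\qquad H(0)=\tfrac32C_1 .
\end{equation}

\emph{Step 3: the maximal function.} On $\overline U$ let $g(x+iy)$ be the principal square root of $H(e^{i(x+iy)})$, and let $h=\Re g$. Then $|\Im g|\le h$, and $\|\varphi'\|\le4h$ by \eqref{major}. Let $y=\Lambda(x)$ be a periodic $\frac12$-Lipschitz graph with $\Lambda\ge\frac12\dist(\cdot,E')$. By Cauchy's theorem,
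\[
\int_0^{2\pi}g(x+i\Lambda(x))(1+i\Lambda'(x))\,dx=2\pi\sqrt{H(0)} .
\]
Taking real parts we find
\begin{equation}\label{graph}
\int_0^{2\pi}h(x+i\Lambda(x))\,dx\le4\pi\sqrt{H(0)} .
\end{equation}

Let $E_T=\{x\in E':h(x+iy)>T\text{ for some }0<y\le1\}$. Given a compact subset of $E_T$, Vitali's lemma yields finitely many $x_j\in E'$ and $y_j\in(0,1]$ such that $h(x_j+iy_j)>T$, the intervals $(x_j-2y_j,x_j+2y_j)$ are disjoint, and their triples cover that subset. Take
\[
\Lambda(x)=\max\Big\{\tfrac12\dist(x,E'),\ \max_j\big(y_j-\tfrac12|x-x_j|\big)\Big\},
\]
with distances measured modulo $2\pi$. For $|x-x_j|\le y_j$ we have $\Lambda(x)=y_j-\frac12|x-x_j|$. Harnack's inequality in the cone $\{y>\frac14|x-x_j|\}\subset U$ gives $h(x+i\Lambda(x))\ge cT$ for these $x$, with an absolute constant $c>0$. So $\sum_jy_j\le C/T$ by \eqref{graph}, and $|E_T|\le12C/T$. Fix $T$ such that this is at most $\pi\varepsilon$.

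Let $x_0\in E'\setminus E_T$. By Harnack's inequality again, $|\varphi'(e^{i(x+iy)})|\le C'T$ for $|x-x_0|\le y\le1$. Integrating along the segments issuing from $x_0$ gives \eqref{Mbound} at $\xi=\varphi(e^{ix_0})$.
\end{proof}

\section{$\Omega_{\xi,\nu}$ and Demailly's measure}

We now prove Theorem \ref{main}(4). After a translation we may assume $z=0$. For $x=(\xi,\nu)\in N(D)$ put $P(x)=|\Omega_{\xi,\nu}(0)|$.

\subsection{Two continuity properties}

\begin{lemma}\label{limitdisc}
Let $K_j\to D$ be bounded convex domains, and let $(\xi_j,\nu_j)\in N(K_j)$ converge to $x\in N(D)$. Let $\varphi_j\colon\D\to K_j$ be holomorphic, with $\varphi_j(0)=0$ and $|\varphi_j(\zeta)-\xi_j|\le M|1-\zeta|$ on $\Gamma_a$, for fixed $M$ and $a$. Then $P(x)\ge\limsup_j1/(\varphi_j)'_{\nu_j}(1)$.
\end{lemma}

\begin{proof}
Pass to a subsequence which realizes the upper limit $c$ and along which $\varphi_j\to\varphi$. Then $\varphi$ is an admissible disc in $D$ with center $0$. Inequality \eqref{julia} passes to the limit and gives $2\Re(1/\ell\circ\varphi)\ge c\Po$. By (P2), $1/\varphi'_\nu(1)\ge c$.
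\end{proof}

The same argument with $K_j=D$ shows that the supremum defining $P$, restricted to discs with given $M$ and $a$, is upper semicontinuous on $N(D)$. Hence $P$ is a Borel function.

\begin{lemma}\label{weak}
If $K_j\to D$ are bounded convex domains, then $\mu_0^{K_j}\to\mu_0^D$ weakly.
\end{lemma}

\begin{proof}
Let $m$ be the Minkowski functional of $D$. Using a supporting functional at $w/m(w)$ we get $e^{-k_D(0,w)}\le1-m(w)$. So $G_0\ge3(m-1)$ where $\frac12\le m<1$. Define $\tilde G=G_0$ on $D$ and $\tilde G=3(m-1)$ outside $D$. Near $\partial D$ this function dominates the convex function $3(m-1)$, with equality on $\partial D$. Thus $\tilde G$ is plurisubharmonic on $\C^n$, and it is continuous off $0$.

For $r<0$, the measure $(dd^c\max\{\tilde G,r\})^n-(dd^c\tilde G)^n$ on $\C^n\setminus\{0\}$ vanishes on $\{\tilde G>r\}$. On $D\setminus\{0\}$ it equals $(dd^c\max\{G_0,r\})^n$. Letting $r\to0$ we obtain
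\[
(2\pi)^n\mu_0^D=(dd^c\max\{\tilde G,0\})^n-(dd^c\tilde G)^n\qquad\text{on }\C^n\setminus\{0\}.
\]
We have $(1-o(1))D\subset K_j\subset(1+o(1))D$. So the corresponding functions $\tilde G_j$ converge to $\tilde G$ locally uniformly on $\C^n\setminus\{0\}$, and (P5) concludes the proof.
\end{proof}

\subsection{Approximation by strongly convex domains}

\begin{lemma}\label{generic}
There are countably many matrices $S_i\in GL(n,\C)$ and closed sets $A_i\subset N(D)$ such that $\bigcup_iA_i$ has full $\omega_D$-measure and the following holds. If $(\xi,\nu)\in A_i$ and $0<\varepsilon\le1$, then $(\xi+\varepsilon\nu,\nu)\in N(D_\varepsilon)$ is $(S_i,\gamma_0/4)$-narrow.
\end{lemma}

\begin{proof}
Let $S_i$ run through the invertible matrices with Gaussian rational entries. Let $A_i$ be the set of pairs $(\xi,\nu)$ such that
\[
2|\Im S_iv|^2\le\tfrac{\gamma_0}4|S_iv|^2-\Re\langle v,\nu\rangle\qquad\text{whenever }\xi+\nu+v\in\overline{D_1}.
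\]
The last assertion holds because $\overline{D_\varepsilon}-\varepsilon\nu\subset\overline{D_1}-\nu$.

Parametrize $N(D)$ by $y=\xi+\nu\in\partial D_1$. At almost every $y$ the Lipschitz map $y\mapsto\nu$ has a differential $L$. It is a symmetric positive semidefinite operator on the real tangent space, and $d\xi=\mathrm{id}-L$.

Suppose that $\ker L$ contains a complex line $\C e$. Then $\theta(e)=\Im\langle e,\nu\rangle=0$. For every tangent vector $Y$,
\[
|d\theta(e,Y)|=|\Im\langle e,LY\rangle|=|\Re\langle ie,LY\rangle|=|\Re\langle L(ie),Y\rangle|=0 .
\]
So $\theta\wedge(d\theta)^{n-1}$ vanishes at $y$, and such points form an $\omega_D$-null set.

Otherwise $\ker L$ is totally real, and some element of $GL(n,\C)$ maps it into $\R^n$. Hence there is a rational matrix $S$ such that the closed cone
\[
\mathcal C=\{v:2|\Im Sv|^2\ge\tfrac{\gamma_0}4|Sv|^2\}
\]
meets $\ker L$ only at $0$. We claim that, for some $c>0$, we have $-\Re\langle v,\nu\rangle\ge c|v|^2$ whenever $v\in\mathcal C$ and $y+v\in\overline{D_1}$.

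If not, there are such vectors $v_j\ne0$ with $\Re\langle v_j,\nu\rangle=o(|v_j|^2)$. By convexity we may multiply them by positive numbers tending slowly to $0$, and so assume $v_j\to0$. A limit point $e$ of $v_j/|v_j|$ is a tangent vector which lies in $\mathcal C$. The second order expansion of $\partial D_1$ at $y$ gives $\Re\langle Le,e\rangle=0$. Thus $e\in\ker L$, a contradiction.

By the claim, $(\xi,\nu)\in A_i$ when $S_i$ is a small rational multiple of $S$.
\end{proof}

\begin{lemma}\label{approx}
There are $C^\infty$ strongly convex domains $K_j\to D$ and homeomorphisms $\iota_j\colon N(D)\to N(K_j)$ with the following properties, where $P_j(x)=|\Omega^{K_j}_{\iota_j(x)}(0)|$.
\begin{enumerate}
\item[(a)] $\iota_j(x)\to x$ uniformly, and $\iota_j^*\omega_{K_j}\to\omega_D$ in total variation.
\item[(b)] $\omega_D\{P_j<P-c\}\to0$ for every $c>0$.
\item[(c)] $\omega_D\{x\in A_i:\iota_j(x)\text{ is not }(S_i/3,\gamma_0)\text{-narrow}\}\to0$ for every $i$.
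\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Parallel bodies.} The map $(\xi,\nu)\mapsto(\xi+\varepsilon\nu,\nu)$ pulls $\theta$ back to $\theta+\varepsilon\Im\sum_j\bar\nu_jd\nu_j$. So the pull-back of $\omega_{D_\varepsilon}$ tends to $\omega_D$ in total variation as $\varepsilon\to0$. If $\varphi$ is admissible in $D$ at $\xi$, then $\varphi(\zeta)+\varepsilon\zeta\nu$ is admissible in $D_\varepsilon$ at $\xi+\varepsilon\nu$. Since $P\le2/\delta_D(0)$, this gives
\[
|\Omega^{D_\varepsilon}_{\xi+\varepsilon\nu}(0)|\ge\frac{P(\xi,\nu)}{1+\varepsilon P(\xi,\nu)}\ge P(\xi,\nu)-C\varepsilon .
\]

\emph{Smoothing.} Fix $\varepsilon\le1$. Let $K=D_\varepsilon$, and let $m$ be its Minkowski functional, which is $C^{1,1}$ off $0$. Identify $N(D)$ and $N(K)$ with the unit sphere through $u=(\xi+\varepsilon\nu)/|\xi+\varepsilon\nu|$. This map is bi-Lipschitz, so $\omega_D$ becomes absolutely continuous.

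Let $\chi_r$ be smooth probability densities on $U(n)$ whose supports shrink to the identity as $r\to0$. Put
\[
m_r(w)=\int_{U(n)}m(gw)\chi_r(g)\,dg+r|w|,\qquad K^r=\{m_r<1\}.
\]
Since $U(n)$ is transitive on the sphere, $m_r$ is smooth off $0$. The last term makes $K^r$ strongly convex. On the sphere, $m_r\to m$ and $\nabla m_r\to\nabla m$ uniformly, while the second derivatives are uniformly bounded and converge in $L^1$.

Parametrize $N(K^r)$ by $\xi_r=u/m_r(u)$ and $\nu_r=\nabla m_r(u)/|\nabla m_r(u)|$, and let $(\xi_0,\nu_0)$ be the corresponding parametrization of $N(K)$. Then $(\xi_r,\nu_r)\to(\xi_0,\nu_0)$ uniformly, with bounded derivatives converging in $L^1$. So the pull-backs of $\omega_{K^r}$ converge to that of $\omega_K$ in total variation.

The domains $K^r$ have inner tangent balls of a radius $\varrho$ independent of $r$. Computing distances in such a ball gives
\[
k_{K^r}(\xi_r-s\nu_r,\xi_r-t\nu_r)\le\log\frac st-\log\Big(1-\frac s{2\varrho}\Big),\qquad0<t<s<\varrho .
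\]
By the triangle inequality and Theorem \ref{normal},
\[
|\Omega^{K^r}_{\xi_r}(0)|\ge\frac2s\Big(1-\frac s{2\varrho}\Big)e^{-k_{K^r}(0,\xi_r-s\nu_r)} .
\]
Letting $r\to0$ and then $s\to0$, we get $\liminf_{r\to0}|\Omega^{K^r}_{\xi_r}(0)|\ge|\Omega^K_{\xi_0}(0)|$ for every $u$.

Next fix $i$, and write $S=S_i$ and $A=A_i$. The functions $u\mapsto\int1_A(gu)\chi_r(g)dg$ converge to $1_A$ in $L^1$. So they exceed $1/2$ on $A$, outside a set whose measure tends to $0$. Take such a point $u$, and let $w\in\partial K^r$. The function $\beta(w,u)=m(w)-dm_u(w)$ is non-negative, and
\[
|\nabla m_r(u)|\Re\langle\xi_r-w,\nu_r\rangle=m_r(w)-(dm_r)_u(w)\ge\int\beta(gw,gu)\chi_r(g)\,dg .
\]
Hence there is $g\in\operatorname{supp}\chi_r$ with $gu\in A$ and
\[
\beta(gw,gu)\le2|\nabla m_r(u)|\Re\langle\xi_r-w,\nu_r\rangle .
\]
The map $\Psi(v)=m_r(v)\,gv/m(gv)$ sends $\partial K^r$ onto $\partial K$. The Lipschitz constant of $\Psi-\mathrm{id}$ tends to $0$ with $r$, uniformly in $g\in\operatorname{supp}\chi_r$. Let $w'=\Psi(w)$, $\xi'=\Psi(\xi_r)=\xi_0(gu)$ and $\nu'=\nu_0(gu)$. For small $r$ we have $|(w'-\xi')-(w-\xi_r)|\le o(1)|w-\xi_r|$ and
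\[
\Re\langle\xi'-w',\nu'\rangle=\frac{\beta(gw,gu)}{m(gw)|\nabla m(gu)|}\le3\Re\langle\xi_r-w,\nu_r\rangle .
\]
Since $(\xi',\nu')$ is $(S,\gamma_0/4)$-narrow, it follows that
\[
2|\Im S(w-\xi_r)|^2\le\big(\tfrac{\gamma_0}2+o(1)\big)|S(w-\xi_r)|^2+6\Re\langle\xi_r-w,\nu_r\rangle,
\]
uniformly in $u$ and $w$. So $(\xi_r,\nu_r)$ is $(S/3,\gamma_0)$-narrow for small $r$.

\emph{Conclusion.} Let $K_j=(D_{1/j})^{r}$ with $r=r(j)$ small. We choose $r(j)$ so that all the errors of the smoothing step, and the $\omega_D$-measures of its exceptional sets for $i\le j$, are less than $1/j$.
\end{proof}

\subsection{The reproducing formula}

\begin{proof}[Proof of Theorem \ref{main}(4)]
We show that $P_j\to P$ in $\omega_D$-measure. By Lemma \ref{approx}(b), it is enough to prove that the measure of $X_j=\{P_j>P+p_0\}$ tends to $0$ for each $p_0>0$.

Suppose that it does not. Finitely many of the sets $A_i$ cover $N(D)$ up to a set of arbitrarily small measure. So there are $i$ and $c>0$ with $\omega_D(X_j\cap A_i)\ge3c$ for infinitely many $j$. Apply Theorem \ref{estimate} to the domains $K_j$, with $S=S_i/3$ and $\varepsilon=c\,(p_0/2\pi)^n$. It provides a constant $M$ independent of $j$. By \eqref{smoothcase}, the exceptional subset of $Z$ has $\omega_{K_j}$-measure at most $c$.

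Let $Y_j$ be the set of $x\in X_j$ such that \eqref{Mbound} holds at $\iota_j(x)$. By Lemma \ref{approx}(a) and (c), $\omega_D(Y_j)\ge c$ for infinitely many $j$. Since $\omega_D$ is finite, some $x$ lies in infinitely many of the sets $Y_j$. Lemma \ref{limitdisc} and \eqref{pP} then give $P(x)\ge P(x)+p_0$, which is absurd.

Now extend $F$ continuously to $\C^n$, and let $\xi_j(x)$ be the first component of $\iota_j(x)$. By \eqref{smoothcase},
\[
(2\pi)^n\int F\,d\mu_0^{K_j}=\int_{N(D)}F(\xi_j(x))\,P_j(x)^n\,d(\iota_j^*\omega_{K_j})(x).
\]
The left-hand side tends to $(2\pi)^n\int F\,d\mu_0^D$ by Lemma \ref{weak}. The functions $P_j\le2/\delta_{K_j}(0)$ are uniformly bounded. So the right-hand side tends to $\int F P^n\,d\omega_D$, by Lemma \ref{approx}(a) and dominated convergence.
\end{proof}

\begin{example}[The bidisc]
For $D=\D^2$ the measure $\omega_D$ lives over the torus. There $\xi=(e^{ix_1},e^{ix_2})$ and $\nu=(a_1\xi_1,a_2\xi_2)$ with $a_1,a_2\ge0$, and
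\[
\Omega_{\xi,\nu}(z)=-\Big(\frac{a_1}{\Po(z_1\bar\xi_1)}+\frac{a_2}{\Po(z_2\bar\xi_2)}\Big)^{-1},\qquad
\omega_D=|a_1da_2-a_2da_1|\,dx_1dx_2 .
\]
Since $\int_0^1(tA+(1-t)B)^{-2}dt=1/(AB)$, integration over the normals turns (4) into the classical formula
\[
d\mu_z=(2\pi)^{-2}\Po(z_1\bar\xi_1)\Po(z_2\bar\xi_2)\,dx_1dx_2 .
\]
\end{example}

\section{Counterexamples in infinite type}

\begin{proposition}\label{face}
Let $\xi$ be a smooth accessible point. Assume that there is a non-constant holomorphic $\psi\colon\D\to\partial D$ with $\psi(0)=\xi$. Then \eqref{MA} has no solution with $\Sigma=\{\xi\}$.
\end{proposition}

\begin{proof}
Let $\Phi_0(\zeta)=\xi-\frac{(1-\zeta)^2}{4\zeta}(\psi(\zeta)-\xi)$. By (P4), this non-constant disc lies in $\overline D\cap\{\ell=0\}\subset\partial D$. Fix an admissible disc $\varphi$. For $0<s<1$ the disc $\Phi_s=(1-s)\Phi_0+s\varphi$ lies in $D$, and
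\[
\Phi_s(t)-\xi=s(\varphi(t)-\xi)+O((1-t)^2).
\]
So as $t\to1^-$, the point $\Phi_s(t)$ eventually lies in a non-tangential region which does not depend on $s$. If $u$ solves \eqref{MA}, then $\limsup_{t\to1^-}(1-t)u(\Phi_s(t))\le-2c/s$, with $c>0$ independent of $s$. By (P3), $u\circ\Phi_s\le-(c/s)\Po$. Choose $\zeta$ with $\Phi_0(\zeta)\ne\xi$ and let $s\to0$. We see that $u$ is unbounded near $\Phi_0(\zeta)$.
\end{proof}

For Theorem \ref{counter} we need a flat convex function which is very small along the positive axis, and which has a subharmonic minorant that is much larger in absolute value and negative there. The use of such minorants goes back to Pichorides \cite{Pic}.

\begin{lemma}\label{flat}
There are a $C^\infty$ convex function $f\ge0$ on $\C$, a subharmonic function $v$ on $\{|\zeta|<1/16\}$ and a constant $c>0$ such that $f(0)=v(0)=0$ and
\begin{enumerate}
\item[(i)] $f(x+iy)\le16\,e^{-x/(16|y|)}$ for $x>0$ and $|y|\le1$;
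\item[(ii)] $v(\zeta)+c\,e^{-1/|\zeta|}\le f(\zeta)$ for $|\zeta|<1/16$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\chi$ be a smooth convex function on $\R$ which vanishes on $(-\infty,0]$, satisfies $0<\chi(t)\le t$ for $t>0$, and is affine for large $t$. Put
\[
f(x+iy)=\sum_\pm\int_0^1e^{-1/(16\tau)}\chi\Big(\frac{\pm y-\tau x}{\tau^2}\Big)d\tau .
\]
This function is convex. It is smooth because $\tau^{-k}e^{-1/(16\tau)}$ is integrable for every $k$. For $x>0$ and $|y|\le1$ it is at most $\int_0^{|y|/x}\tau^{-2}e^{-1/(16\tau)}d\tau$, which gives (i).

Write $r=|x+iy|<1/16$, and consider the cusp $\mathcal K=\{x>0,\ |y|\le r^2/2\}$. Outside $\mathcal K$ we have $|y|-\tau x\ge4\tau^2$ for $r/8\le\tau\le r/4$. Hence, for some $c_1>0$,
\begin{equation}\label{offcusp}
f\ge\chi(4)\,\frac r8\,e^{-1/(2r)}\ge4c_1e^{-1/r}\qquad\text{outside }\mathcal K .
\end{equation}

Use the coordinate $s=1/\zeta=a+ib$, with $|s|>16$. Let $\psi=1-2\cos b$ where $a>0$ and $|b|\le\pi$, and let $\psi=3$ elsewhere. The function $v_0=e^{-|s|}\psi$ is $C^1$ and piecewise smooth. Outside the half-strip, $\Delta v_0=3e^{-|s|}(1-1/|s|)>0$. Inside it,
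\[
\Delta v_0=e^{-|s|}\Big(\psi+\psi_{bb}-\frac{\psi+2b\psi_b}{|s|}\Big)\ge e^{-|s|}\Big(1-\frac{3+4\pi}{16}\Big)>0 .
\]
So $v_0$ is subharmonic, and it extends subharmonically to $\zeta=0$ with value $0$.

The cusp is $\{a>0,\ |b|\le1/2\}$, and there $\psi\le-1/2$. Thus $v_0+\frac12e^{-1/r}$ is non-positive on $\mathcal K$, and it is at most $4e^{-1/r}$ elsewhere. By \eqref{offcusp}, (ii) holds with $v=c_1v_0$ and $c=c_1/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
The function $g(\zeta)=\exp(2\cdot20^{64}-2|\zeta|^{-64})$ is smooth and strictly convex on $\D$, and it equals $1$ for $|\zeta|=1/20$. So
\[
D=\{z\in\D^2:\ |z_1|^2+f(z_2)+g(z_2)<1\}
\]
is a strictly convex domain with $C^\infty$ boundary, contained in $\{|z_2|<1/20\}$. Let $\xi=(1,0)$ and $p=0$. Since $\D\times\{0\}$ is a holomorphic retract of $D$, Theorem \ref{normal} gives $|\Omega_\xi(0)|=1$.

\emph{The limit along the normal.} Let $\rho(z)=|z_1|^2-1+v(z_2)$ and $u(z)=ce^{-1/|z_2|}$. Both are plurisubharmonic on $D$, and $0\le u\le-\rho$ by Lemma \ref{flat}(ii). On a complex geodesic through two points $z$ and $w$, the least harmonic majorant of $u$ lies between $u$ and $-\rho$. Harnack's inequality therefore gives
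\[
-\rho(w)\ge e^{-k_D(z,w)}u(z).
\]
For $w=(1-t,0)$ the left-hand side is at most $2t$. By Theorem \ref{normal}, $|\Omega_\xi(z)|\le4/u(z)$ when $z_2\neq0$. Hence
\begin{equation}\label{along}
\angle\lim_{w\to\xi}[k_D(z,w)-k_D(0,w)]\ge-\frac1{|z_2|}+\log\frac c4 .
\end{equation}

\emph{A tangential disc.} For large $A>0$ define
\[
T(\zeta)=\log\frac A{1-\zeta},\qquad\varphi(\zeta)=\Big(\frac{1+\zeta}2,\ T(\zeta)^{-1/64}\Big),\qquad\zeta\in\D .
\]
Write $\varphi_2=x+iy$. Since $|\Im T|<\pi/2$, we have $|\arg\varphi_2|\le\pi/(128\Re T)$. So $x>0$ and $|y|/x\le1/(32\Re T)$. By Lemma \ref{flat}(i) and the definition of $g$,
\[
f(\varphi_2)+g(\varphi_2)\le Ce^{-2\Re T}=\frac C{A^2}|1-\zeta|^2
\]
with an absolute constant $C$. On the other hand $1-|\varphi_1|^2>|1-\zeta|^2/4$. Thus $\varphi(\D)\subset D$ for large $A$. Moreover $\varphi(s)\to\xi$ as $s\to1^-$.

Let $z=\varphi(t)$ with $0<t<1$. For $t<s<1$ we have $k_D(z,\varphi(s))\le k_\D(t,s)$. Projection to the first coordinate gives $k_D(0,\varphi(s))\ge k_\D(0,s)$. Therefore
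\begin{equation}\label{tang}
\limsup_{s\to1^-}[k_D(z,\varphi(s))-k_D(0,\varphi(s))]\le-k_\D(0,t)\le-T(t)+\log A .
\end{equation}
At the same point $z$, the right-hand side of \eqref{along} is $-T(t)^{1/64}+\log(c/4)$. For $t$ close to $1$ this is strictly larger than the right-hand side of \eqref{tang}. So $k_D(z,w)-k_D(0,w)$ has no limit as $w\to\xi$.
\end{proof}

\end{document}
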